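# Particle filters are not uniformly consistent in time, even for stable linear Gaussian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Time-uniform error bounds for particle filters are usually proved under strong mixing assumptions, with the expectation that ergodicity of the signal should be enough. We show that it is not. For an open set of stable, nondegenerate, correctly specified linear Gaussian models, the bootstrap filter with $N$ particles loses the signal within polynomial time. Outside a fraction $1/N$ of the time, it then has no particle within distance $\sqrt{\log N}$ of the signal. This answers van Handel's tightness problem in the negative. We also show, without strong mixing, that escape of the particle cloud is the only obstruction to time-uniform accuracy. This gives time-uniform bounds at the optimal rate $N^{-1/2}$ for stochastic volatility, all stable scalar linear Gaussian models, and a class of nonlinear autoregressions.

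## 1. Introduction

Let $(X_t)_{t\ge0}$ be a Markov chain on $\mathbb R^d$ with initial law $\mu$ and kernel $P$. Given this signal, the observations $Y_t$ are independent with densities $g(X_t,\cdot)$. The filter $\pi_t$ is the law of $X_t$ given $Y_{0:t}$.

The bootstrap particle filter [8] starts from $N$ independent samples $x_0^i$ of $\mu$. At time $t$ it outputs
$$\pi_t^N=\sum_{i=1}^N w_t^i\delta_{x_t^i},\qquad w_t^i\propto g(x_t^i,Y_t).$$
It then resamples $N$ parents and moves each one independently according to $P$. Resampling is *multinomial* if the parents are independent draws from $\pi_t^N$. It is *unbiased* if, given the past, particle $i$ has $Nw_t^i$ offspring on average. Multinomial, residual, stratified and systematic resampling are all unbiased.

Throughout, the data come from the model, and expectations cover both the data and the algorithm. The basic question is whether a fixed number of particles remains accurate for ever:
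$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \mathbb E|\pi_t^Nf-\pi_tf|=0\quad\text{for all bounded continuous } f. \tag{U}$$

### 1.1 Previous results

**Strong mixing.** Del Moral and Guionnet [4] proved time-uniform convergence when the measures $P(x,\cdot)$ are uniformly comparable. In this setting the rate is $N^{-1/2}$; see [2]. Oreshkin and Coates [13] extended such bounds to filters with intermittent subsampling or parametric compression. The assumptions exclude even a Gaussian autoregression. On noncompact spaces there are results for modified algorithms [10], and for heavy-tailed signals with informative observations [11].

**Ergodic signals.** Van Handel [15] proved a time-averaged version of (U). He assumed an aperiodic positive Harris Feller signal, positive bounded continuous likelihoods, and tightness of the measures $T_N^{-1}\sum_{t\le T_N}\mathbb E\pi_t^N$ for every sequence $T_N\to\infty$. He gave sufficient conditions for tightness and wrote that "establishing tightness under minimal ergodicity and observation assumptions remains an open problem."

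**Asymptotic variance.** Whiteley [16] and Douc, Moulines and Olsson [6] controlled the asymptotic variance uniformly in time on noncompact spaces. These results take $N\to\infty$ first and do not give (U).

**Recent finite-$N$ results.** Caffarel, Del Moral and de Montella [1] obtained time-uniform bounds for a class of models including the stable scalar Gaussian model with $Y_t\equiv0$. There the exponent of $N$ is unspecified (see [7, §2.1]). They also proved divergence for *unstable* dynamics. Gerber [7] showed that large errors occur infinitely often, which is compatible with (U). Del Moral and Gerber [3] bound the error up to time $T$ by $\sqrt{\log T/N}$ with high probability, up to a logarithmic factor. They require a compatibility condition on the observations which, as they note, data generated by the model satisfy only over finite horizons.

To my knowledge, no ergodic model satisfying van Handel's regularity assumptions was known to violate (U). Nor was the time-uniform rate $N^{-1/2}$ known for his motivating example, $X_t=0.9X_{t-1}+\xi_t$, $Y_t=X_t+\varepsilon_t$.

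### 1.2 Failure of uniform consistency

Consider the model
$$X_t=AX_{t-1}+B\xi_t\in\mathbb R^3,\qquad Y_t=h^\top X_t+\sigma\varepsilon_t\in\mathbb R,$$
with independent standard Gaussian noises. Put
$$A_*=\begin{pmatrix}47/20&-11/5&3/4\\1&0&0\\0&1&0\end{pmatrix},\qquad h_*=(1,0,0)^\top,\qquad B_*=h_*h_*^\top .$$
The eigenvalues of $A_*$ are $(4\pm3i)/5$ and $3/4$.

**Theorem 1.** *Fix $\sigma>0$. There are $\alpha,N_0<\infty$ and an open neighbourhood $\mathcal U$ of $(A_*,B_*,h_*)$ with the following property. For every $(A,B,h)\in\mathcal U$, every initial law, every unbiased resampling scheme, every $N\ge N_0$ and every $T\ge N^\alpha$,*
$$\frac1T\sum_{t=1}^T\mathbb P\Big(\min_{i\le N}|x_t^i-X_t|\le\sqrt{\log N}\Big)\le\frac1N .$$

Let $\mathcal U_0\subset\mathcal U$ be the open subset on which $A$ has spectral radius less than one and $B$ is invertible. It contains $((1-s)A_*,B_*+sI,h_*)$ for all small $s>0$. These models have a geometrically ergodic signal with a positive transition density, and an exponentially stable Kalman filter.

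Take such a model, let $\mu$ be its invariant law, and let $f\ge0$ be continuous with compact support. Theorem 1 gives
$$\frac1{T_N}\sum_{t=1}^{T_N}\mathbb E\,\pi_t^Nf\longrightarrow0\quad\text{whenever }T_N\ge N^\alpha,\qquad\text{while}\qquad \mathbb E\,\pi_tf=\mu f .$$
Thus tightness, time-averaged consistency and (U) all fail.

The mechanism is as follows. When all particles lie far to one side of the observation, resampling selects those with the most extreme noise. This pushes the cloud towards the observation by about $\sqrt{2\log N}$. Selection therefore acts as a relay controller, and relay feedback can sustain oscillations in a stable linear system, as is classical in control theory [14]. A fluctuation of the signal starts such an oscillation with polynomially small probability. The oscillation then lasts for a larger power of $N$.

A standard remedy for particle degeneracy is the *locally optimal proposal*. It draws each particle from the law of $X_t$ given $Y_t$, with $X_{t-1}$ set equal to the parent. Here it can do worse.

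**Proposition 2.** *Let $\sigma^2>5$ and let $(A,B,h)$ be close enough to $(A_*,B_*,h_*)$. With the locally optimal proposal, for every $N$ and every nonanticipating rule for choosing parents, $\min_i|x_t^i-X_t|\to\infty$ exponentially fast, almost surely.*

### 1.3 The Monte Carlo rate without strong mixing

From now on in this subsection, resampling is multinomial. Observations take values in $\mathbb R^k$ with Lebesgue measure, or in a subset of $\mathbb Z^k$ with counting measure. We assume the following, for some norm $|\cdot|$.

- **(A1)** $P$ has a bounded density $p$ that is bounded away from zero on bounded subsets of $\mathbb R^d\times\mathbb R^d$. The likelihood $g$ is positive and bounded.
- **(A2)** For each $n\ge1$, we have $\mu(|x|^n)<\infty$ and $\mathbb E[|X_1|^n\mid X_0=x]\le\beta_n|x|^n+b_n$ with $\beta_n<1$. Also $\mathbb E[|Y_0|^n\mid X_0=x]$ is bounded by a polynomial in $|x|$.

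**Theorem 3.** *Assume (A1)–(A2) and let $1\le q<2$. There are $\delta>0$ and $n,C<\infty$ such that the following hold for all $N$ and all measurable $f$ with $|f|\le1$. Put $\ell=\lceil N^\delta\rceil$.*

*(a) For $t\le2\ell$, we have $\mathbb E|\pi_t^Nf-\pi_tf|^q\le CN^{-q/2}$.*

*(b) For $t>2\ell$, let $\mathcal L_{t,K}$ be the event that $\pi_s^N(|x|^n)>K$ for more than half of the times $s\in[t-2\ell,t-\ell)$. For each $K$ there is $C_K$, independent of $t,N,f$, such that*
$$\mathbb E|\pi_t^Nf-\pi_tf|^q\le C_KN^{-q/2}+4\,\mathbb P(\mathcal L_{t,K}).$$

*(c) At each time $j\ell$, start a new bootstrap filter from $\mu P^{j\ell}$ and run it for $2\ell$ steps. Always report the oldest running filter. This estimator satisfies the bound in (a) for every $t\ge0$.*

By (b) and Markov's inequality, (U) holds whenever the variables $\pi_t^N(|x|^n)$ form a tight family over $t$ and $N$.

The models in $\mathcal U_0$ with Gaussian $\mu$ satisfy (A1)–(A2), in a norm for which $A$ is a contraction. So their bootstrap filter has the Monte Carlo rate until time $N^\delta$ and has failed by time $N^\alpha$. Part (c) repairs it at twice the cost.

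For many standard models no repair is needed.

**Theorem 4.** *Let $X_t=F(X_{t-1})+B\xi_t$, with $\mu$ Gaussian, $B$ invertible, and $|F(x)|\le a|x|+b$ in Euclidean norm for some $0\le a<1$. Let $\xi_t,\varepsilon_t$ be independent standard Gaussians. Suppose that one of the following holds:*

1. *$Y_t=X_t+\sigma\varepsilon_t$.*
2. *$Y_t=h(X_t)+\sigma\varepsilon_t$ with $h$ bounded, or $Y_t$ takes finitely many values and $\inf g>0$.*
3. *$d=1$, $F(x)=ax$ and $Y_t=e^{X_t/2}\varepsilon_t$ (stochastic volatility).*

*Then, for every $q\in[1,2)$, the unmodified bootstrap filter satisfies*
$$\sup_{t\ge0}\ \sup_{|f|\le1}\ \big(\mathbb E|\pi_t^Nf-\pi_tf|^q\big)^{1/q}\le C_qN^{-1/2}\qquad\text{for all }N\ge1 .$$

## 2. Proof of Theorem 1

### 2.1 Coordinates

Put $L=\sqrt{2\log N}$. Change coordinates by the matrix with rows $h^\top,\ h^\top A^{-1},\ h^\top A^{-2}$. This matrix is the identity at $(A_*,h_*)$, so nearby it is invertible with norm at most $\sqrt2$. The algorithm commutes with the change of coordinates.

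We may therefore assume that $h=h_*$, that the last two rows of $A$ equal those of $A_*$, and that
$$\|A-A_*\|+\|B-B_*\|\le\tau\le1 .$$
It suffices to prove the estimate with $L$ in place of $\sqrt{\log N}$. The small number $\tau$ will be chosen last, independently of $N$.

Let $\lambda=(4+3i)/5=e^{i\omega}$. Since $\lambda+\lambda^{-1}=8/5$ is not an algebraic integer, $\omega/\pi$ is irrational. Define
$$c_0=-\tfrac8{29}-\tfrac{118}{87}i=|c_0|e^{i\psi},\qquad v=c_0(1,\lambda^{-1},\lambda^{-2})^\top,\qquad v_3=\tfrac{45}{29}\big(1,\tfrac43,\tfrac{16}9\big)^\top .$$
Then $A_*v=\lambda v$, $A_*v_3=\frac34v_3$ and $h_*=2\operatorname{Re}v+v_3$. The decisive feature of the example is that $\cos\psi<0$.

Write each $x\in\mathbb R^3$ as $x=2\operatorname{Re}(z(x)v)+z_3(x)v_3$, with $z(x)\in\mathbb C$ and $z_3(x)\in\mathbb R$. Then
$$z(A_*x)=\lambda z(x),\qquad z_3(A_*x)=\tfrac34z_3(x),\qquad z(h_*)=1 .$$
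We measure distances and diameters in the norm $\|x\|=|z(x)|+|z_3(x)|$, which $A_*$ does not increase.

Given $\kappa_0>0$, call a phase $\theta$ *good* if $|\cos(\theta+\psi)|\ge\kappa_0$. Call it *very good* if $\theta,\theta-\omega,\theta-2\omega,\theta-3\omega$ are all good. Set
$$\Phi(\theta)=\begin{cases}-\cos\theta\,\operatorname{sign}\cos(\theta+\psi)&\text{if $\theta$ is very good},\\-2&\text{otherwise}.\end{cases}$$
As $\kappa_0\to0$, the mean of $\Phi$ tends to $-\frac2\pi\cos\psi>0$. Fix $\kappa_0$ so that this mean is positive.

The function $\Phi$ is Riemann integrable. By Weyl's theorem, its averages along the rotation by $\omega$ converge to its mean, uniformly in the starting point. So we can fix $m\ge4$ such that
$$\sum_{k=4}^m\Phi(\varphi+k\omega)\ge8\qquad\text{for every }\varphi. \tag{1}$$
Finally, fix $\kappa\in(0,1/8]$ so that $\|x\|\le2\kappa$ implies $|x_1|\le|c_0|\kappa_0/2$.

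In this section, $O(\cdot)$ hides constants that depend only on $\sigma$ and on the numbers just fixed.

### 2.2 Tame and typical times

Let $\xi_t^i$ be the noise used to generate particle $i$ at time $t$. Its *error* is $x_t^i-X_t$. A *survivor* is a particle that has offspring, and $S_t$ is the set of errors of the survivors at time $t$. Let $\mathcal F_t$ record everything up to and including the resampling at time $t$.

Put $d_t^i=|x_{t,1}^i-Y_t|$ and $d_t=\min_id_t^i$. For $b\ge3$, call time $t$ *$b$-tame* if $|\xi_t|$, $|\varepsilon_t|$ and all $|\xi_t^i|$ are at most $bL$, and every survivor satisfies
$$(d_t^i)^2\le d_t^2+\sigma^2b^2L^2. \tag{2}$$
A particle violating (2) has weight at most $N^{-b^2}$. By unbiasedness it survives with probability at most $N^{1-b^2}$. Each noise exceeds $bL$ in norm with probability at most $6N^{-b^2/3}$. Hence
$$\mathbb P(t\text{ is not $b$-tame}\mid\mathcal F_{t-1})\le20N^{2-b^2/3}. \tag{3}$$

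Call $t$ *typical* if it is $3$-tame and each of
$$|\xi_t|,\qquad\big|\max_i\xi^i_{t,1}-L\big|,\qquad\big|\min_i\xi^i_{t,1}+L\big|$$
is at most $L/(4m)$. For fixed $s\in(0,1)$ and large $N$, the maximum of $N$ standard Gaussians exceeds $(1+s)L$ with probability at most $N^{-2s}$. It is below $(1-s)L$ with probability at most $e^{-N^s}$. So there is $c_1>0$ such that, for large $N$,
$$\mathbb P(t\text{ is not typical}\mid\mathcal F_{t-1})\le N^{-c_1}. \tag{4}$$

At a $b$-tame time, the error $e$ of particle $i$ and the error $e^-$ of its parent satisfy
$$e=Ae^-+u\,h_*+O(\tau bL),\qquad u=\xi^i_{t,1}-\xi_{t,1},\qquad|u|\le2bL. \tag{5}$$
The last two rows of $A$ shift coordinates, which has the following consequence.

**Shift property.** If $t-1$ and $t$ are $b$-tame, then the three coordinates of a particle's error at time $t$ equal, up to $O(\tau bL)$, the first coordinates of the errors of the particle, its parent and its grandparent.

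### 2.3 Selection amplifies the oscillation

The *amplitude* of a finite set $S\subset\mathbb R^3$ is $a=\min_{x\in S}|z(x)|$. Call $S$ *coherent* if $\operatorname{diam}S\le\kappa a$ and $|z_3|\le\kappa a$ on $S$.

**Lemma 5.** *There is $C_1$ such that the following holds for all large $R$ and small $\tau$, uniformly in $b\ge3$ and $N\ge2$. Suppose that $S_t$ is coherent with amplitude $a\ge RbL$, and that the times $t+1,\dots,t+m$ are $b$-tame. Then:*

1. *Every particle at these times has an error of norm at least $a/2$.*
2. *$S_{t+m}$ is coherent, with amplitude $a'\ge(1-C_1\tau)a-C_1bL$.*
3. *If these times are all typical, then $a'\ge(1-C_1\tau)a+L$.*

*Proof.* Take $t=0$. Points of $S_0$ have norm at most $2a$, and $bL\le a/R$. By (5), the error of any particle at a time $k\le m$ is
$$A_*^kx+O(\tau a+bL), \tag{6}$$
where $x\in S_0$ is the error of its ancestor. This gives assertion 1, the bound on $a'$ in assertion 2, and $a'\ge a/2$. Since $(3/4)^m<1/3$, it also gives $|z_3|\le\kappa a/2$ on $S_m$.

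Fix a survivor at time $m$, and let $e_k\in S_k$, $0\le k\le m$, be the errors along its ancestral line. Write $z(e_0)=\zeta=|\zeta|e^{i\varphi}$ and $\theta_k=\varphi+k\omega$. Call $k\in[1,m]$ good or very good when $\theta_k$ is.

*The cloud stays narrow.* Every point of $S_0$ is within $2\kappa a$ of $2\operatorname{Re}(\zeta v)$. By (6), every error at time $k$ is within $2\kappa a+O(\tau a+bL)$ of $2\operatorname{Re}(\lambda^k\zeta v)$. The first coordinate of this vector is $2|c_0||\zeta|\cos(\theta_k+\psi)$.

The observation noise is $O(bL)$. So at a good time, all residuals $x^i_{k,1}-Y_k$ have the same sign $s_k=\operatorname{sign}\cos(\theta_k+\psi)$, and $d_k\ge|c_0|\kappa_0a$. By (2), every survivor then satisfies
$$0\le s_kx_{k,1}^i-\min_js_kx^j_{k,1}=d_k^i-d_k\le\frac{\sigma^2b^2L^2}{2d_k}=O(bL/R). \tag{7}$$
If $k-2,k-1,k$ are good, then (7) and the shift property give
$$\operatorname{diam}S_k=O\big((\tau+R^{-1})bL\big). \tag{8}$$
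Such a $k$ exists, because (1) forces some $k\in[4,m]$ to be very good. Applying (5) from that time on gives $\operatorname{diam}S_m=O(bL)\le\kappa a/2$. Thus $S_m$ is coherent.

*The amplitude grows.* Now suppose that all the times are typical, and take $b=3$. Let $u_k$ be the value of $u$ in (5) along the chosen line. Typicality gives $|u_k|\le2L$.

Let $k\ge4$ be very good. By (8) at time $k-1$ and by (5), the numbers $x^j_{k,1}-\xi^j_{k,1}$, $j\le N$, agree up to $O((\tau+R^{-1})L)$. By (7), every survivor therefore minimizes $s_k\xi^j_{k,1}$ up to an error of the same order. Hence
$$|u_k+s_kL|\le\frac L{2m}+O\big((\tau+R^{-1})L\big)\le\frac Lm .$$
Together with (1), this gives
$$\sum_{k=1}^mu_k\cos\theta_k\ge-6L+L\sum_{k=4}^m\Phi(\theta_k)-L\ge L .$$
By (5), $z(e_k)=\lambda z(e_{k-1})+u_k+O(\tau a)$. Consequently
$$|z(e_m)|\ge\operatorname{Re}\big(e^{-i\theta_m}z(e_m)\big)=|\zeta|+\sum_{k=1}^mu_k\cos\theta_k+O(\tau a)\ge a+L-O(\tau a).$$
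The survivor was arbitrary, so assertion 3 follows. ∎

### 2.4 The oscillation persists

**Lemma 6.** *Fix $R$ as in Lemma 5 and any $\alpha>0$. The following holds if $\tau$ is small enough and $N$ is large enough. If $S_t$ is coherent with amplitude at least $3RL$, then with probability at least $1/2$ given $\mathcal F_t$, all points of $S_s$ have norm at least $RL$ for all $s\in[t,t+N^\alpha]$.*

*Proof.* Choose $b\ge3$ with $b^2/3>\alpha+2$, and an integer $j$ with $c_1j>\alpha$. Put
$$D=\tfrac12+C_1b,\qquad M=Rb+2jD,$$
and require $\tau\le1/(2C_1M)$.

Divide the times after $t$ into blocks of length $m$. Group the blocks into rounds of $n=j(\lceil2M\rceil+1)$ blocks, and consider the first $\lceil N^\alpha\rceil$ rounds. With probability tending to one:

- all times in these rounds are $b$-tame;
- all times in the first round are typical;
- each round contains fewer than $j$ atypical times.

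These claims follow from (3) and (4). For the last one, successive conditioning bounds the probability of $j$ atypical times in a given round by $(nm)^jN^{-c_1j}$.

Work on this event, and track $\bar a=\min(a/L,M)$ at the ends of blocks. By Lemma 5, a typical block that starts coherent with $\bar a\ge3R$ ends coherent, with $\bar a$ at least $\min(\bar a+\frac12,M)$. Any block that starts coherent with $\bar a\ge Rb$ ends coherent, and lowers $\bar a$ by at most $D$.

Thus $\bar a=M$ at the end of the first round. Every later round contains a run of at least $2M$ consecutive typical blocks, which restores $\bar a$ to $M$. Between such runs in consecutive rounds there are fewer than $2j$ atypical blocks. By induction, coherence and the bound $\bar a\ge M-2jD=Rb$ hold at all block ends after the first round. Assertion 1 of Lemma 5 covers the times inside the blocks. ∎

### 2.5 Starting the oscillation

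Suppose that $t-2,t-1,t$ are $4$-tame and that some particle at time $t$ is within Euclidean distance $L$ of $X_t$. The shift property gives $d_{t-2},d_{t-1},d_t=O(L)$. By (2), all survivors at these three times have errors with first coordinate $O(L)$. Applying the shift property again, we find that the event
$$G_t=\{\|x\|\le K_0L\text{ for all }x\in S_t\}$$
occurs, where $K_0$ depends only on $\sigma$. By (3), for $t\ge3$,
$$\mathbb P\big(\min_i|x^i_t-X_t|\le L\big)\le\mathbb P(G_t)+60N^{-3}. \tag{9}$$

Fix $R>K_0$ as in Lemma 5. The vectors $h_*,A_*h_*,A_*^2h_*$ form a basis, so there are real $r_1,r_2,r_3$ with
$$r_1A_*^2h_*+r_2A_*h_*+r_3h_*=2\operatorname{Re}v .$$
For a constant $\Lambda$, consider the event
$$|\xi_{t+k}+\Lambda Lr_kh_*|\le L,\qquad\max_i|\xi^i_{t+k}|\le3L\qquad(k=1,2,3). \tag{10}$$
If $G_t$ and (10) hold, every error at time $t+3$ equals $2\Lambda L\operatorname{Re}v+O(L+\tau\Lambda L)$, whichever parents are selected. Choose $\Lambda$ large, and require $\tau\le1/\Lambda$. Then $S_{t+3}$ is coherent with amplitude at least $3RL$.

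The event (10) is independent of $\mathcal F_t$. Bounding the Gaussian density from below on the three balls shows that its probability is at least $N^{-\gamma}$ for large $N$. The exponent $\gamma$ depends on $\Lambda$ but **not on $\tau$**. Now put $\alpha=\gamma+2$, and take $\tau$ small enough for Lemma 6.

Let $n_0=\lfloor N^\alpha\rfloor$ and $E_t=G_t\cap\bigcap_{s=t+3}^{t+n_0}G_s^c$. Since $R>K_0$, we have shown that
$$\mathbb P(E_t)\ge\tfrac12N^{-\gamma}\,\mathbb P(G_t).$$
Among any $n_0$ consecutive indices, at most three of the events $E_t$ can occur. The sum of $\mathbb P(G_t)$ over such a window is therefore at most $6N^\gamma$. For $T\ge N^\alpha$, it follows that
$$\frac1T\sum_{t=1}^T\mathbb P(G_t)\le\frac{12N^\gamma}{n_0}=O(N^{-2}).$$
Adding the error term in (9), and $2/T$ for the first two times, proves Theorem 1. ∎

## 3. Proof of Proposition 2

Put $Q=BB^\top$ and $K=Qh/(h^\top Qh+\sigma^2)$. Under the locally optimal proposal, the error of a particle and that of its parent satisfy
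$$e=\tilde Ae^-+n_t+n_t^i,\qquad\tilde A=(I-Kh^\top)A .$$
Here $n_t=(Kh^\top-I)B\xi_t+\sigma K\varepsilon_t$, and the $n_t^i$ are independent centred Gaussians with covariance $\Sigma=(I-Kh^\top)Q$.

At the base point, $\tilde A$ is $A_*$ with its first row multiplied by $s=\sigma^2/(1+\sigma^2)\in(5/6,1)$. By Vieta's formulas, its eigenvalues $\nu_i$ satisfy
$$\prod_{i<j}(1-\nu_i\nu_j)=(1-s)\big(1-\tfrac65s\big)<0 .$$
This product would be nonnegative if all $|\nu_i|\le1$. So there is an eigenvalue $\nu$ with $|\nu|>1$. The pair $(\tilde A,\Sigma^{1/2})$ is also controllable. Both properties persist nearby. Hence a left eigenvector $l$ for $\nu$ makes $l(n_t^i)$ a nonconstant Gaussian.

Put $m_t=\min_i|l(x_t^i-X_t)|$. Then $m_t\ge|\nu|m_{t-1}-\chi_t$, where the variables $\chi_t=\max_i|l(n_t+n_t^i)|$ are i.i.d. and integrable. Choose $M$ so that $\sum_{k\ge1}|\nu|^{-k}\chi_k\le M/2$ with probability at least $1/2$.

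Whatever the parents and $n_t$ are, the independent noises $n^i_t$ give $m_t>M$ with probability at least some $c>0$. From there, with probability at least $1/2$, we have $m_{t+k}\ge|\nu|^kM/2$ for all $k$. So the event $\{\liminf_t|\nu|^{-t}m_t>0\}$ has conditional probability at least $c/2$ given any finite past. By Lévy's zero–one law it has probability one. ∎

## 4. Proof of Theorem 3

Now $\mathcal F_t$ records the signal, observations and particles up to time $t$, before resampling. Write $\mathbb E_\rho$ when the signal, the filter and the particles all start from $\rho$.

Fix $f$ with $|f|\le1$, and set
$$f_{j,t}(x)=\mathbb E[f(X_t)\mid X_j=x,\ Y_{j:t}].$$
This function is given by Bayes' formula and does not depend on the initial law. Conditioning also on $Y_{0:j-1}$ does not change it.

### 4.1 Forgetting

**Lemma 7.** *Let $W_t\ge0$ be adapted, with $\mathbb E[W_{t+1}\mid\mathcal F_t]\le\beta W_t+b$ and $0\le\beta<1$. There are $K,c>0$, depending only on $\beta$ and $b$, such that for every $k\ge1$,*
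$$\mathbb P\big(\#\{0\le s<k:W_s>K\}\ge k/8\big)\le(1+\mathbb EW_0)e^{-ck}.$$

*Proof.* Let $\theta=(1+\beta)/2$. Choose $M\ge1$ with $(1+b/M)\theta^{1/8}<1$. Then choose $K$ so that $\beta w+b+M\le\theta(w+M)$ for $w>K$. The process
$$(W_k+M)(1+b/M)^{-k}\,\theta^{-\#\{s<k:\,W_s>K\}}$$
is a supermartingale. Apply Markov's inequality. ∎

The next proof is a version of the small-set coupling of [9, 5].

**Lemma 8.** *Uniformly over initial laws $\rho$ with a given bound on the first moment,*
$$\mathbb E_\rho|f_{j,t}(X_j)-\pi_tf|\le Ce^{-c(t-j)}\qquad(0\le j\le t).$$

*Proof.* Given $Y_{0:t}$, let $X'_{0:t}$ be an independent copy of $X_{0:t}$. With $u=\operatorname{sign}(f_{j,t}-\pi_tf)$, the left side equals
$$\mathbb E_\rho\big[u(X_j)(f(X_t)-f(X_t'))\big]. \tag{11}$$

Let $D$ be the ball given by Lemma 7 for $W_t=|X_t|$. Let $I_k$ be the indicator that $x_{k-1},x_k,x'_{k-1},x'_k$ all lie in $D$, and let $p_0=\inf_{D\times D}p$. In the joint conditional law of the two paths, write
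$$p(x_{k-1},x_k)\,p(x'_{k-1},x'_k)=p_0^2I_k+\text{remainder}\qquad(j<k\le t).$$
Expand according to the first index $k$ at which the term $p_0^2I_k$ is used. The corresponding measure is invariant under exchanging $x_{k:t}$ with $x'_{k:t}$. The integrand in (11) changes sign under this exchange, so the contribution is zero.

Only the product of the remainders is left. Hence (11) is at most $2\,\mathbb E_\rho(1-p_0^2/\|p\|_\infty^2)^{\sum_kI_k}$. Unconditionally, both paths have the law of the signal, and $\mathbb E_\rho|X_j|$ is bounded by (A2). Applying Lemma 7 to each path gives $\sum_kI_k\ge(t-j-1)/2$ outside an event of probability $Ce^{-c(t-j)}$. ∎

### 4.2 A moment bound

Let $\eta_j$ be the law of $X_j$ given $Y_{0:j-1}$. For $k\ge j$, let $h_{j,k}$ be the density, with respect to $\eta_j$, of the law of $X_j$ given $Y_{0:k}$. Put $J_{j,k}=\eta_j(h_{j,k}^3)^{1/2}$. By Cauchy–Schwarz, $\eta_j(h_{j,k}^2)\le J_{j,k}$.

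**Lemma 9.** *For each $r\in[2/3,1)$ there is $n$ such that, for every $K$,*
$$\sup_{\rho(|x|^n)\le K}\ \sup_{j\le k}\ \mathbb E_\rho J_{j,k}^r<\infty .$$

*Proof.* The idea is to reveal $X_{j+1}$, which makes later observations irrelevant. Given $X_j=x$, the pair $Z=(Y_j,X_{j+1})$ has the bounded density $\Gamma(x,z)=g(x,y)p(x,x')$, where $z=(y,x')$. Its density given $Y_{0:j-1}$ is $m_j(z)=\eta_j(\Gamma(\cdot,z))$.

By the Markov property, the law of $X_j$ given $(Y_{0:k},X_{j+1})$ has density $H=\Gamma(\cdot,Z)/m_j(Z)$ with respect to $\eta_j$. Therefore
$$h_{j,k}=\mathbb E_\rho[H\mid Y_{0:k}],\qquad\eta_j(H^3)\le\big(\|\Gamma\|_\infty/m_j(Z)\big)^2 .$$
The map $h\mapsto\|h\|_{L^3(\eta_j)}^{3r/2}$ is convex. Two applications of Jensen's inequality give
$$\mathbb E_\rho J_{j,k}^r\le C\,\mathbb E_\rho\,m_j(Z)^{-r}=C\,\mathbb E_\rho\int m_j^{1-r}\,dz\le C\int\bar m_j^{1-r}\,dz,$$
where $\bar m_j=\mathbb E_\rho m_j$ is the density of $Z$.

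We finish with Hölder's inequality, as in a related estimate in [12]:
$$\int\bar m_j^{1-r}\,dz\le\big(\mathbb E_\rho(1+|Z|)^{n'}\big)^{1-r}\Big(\int(1+|z|)^{-n'(1-r)/r}\,dz\Big)^r .$$
The last integral is finite for large $n'$. By (A2), the moment of $Z$ is bounded uniformly in $j$ and $\rho$ once $n$ is large enough. ∎

### 4.3 Accuracy over a polynomial horizon

Fix $r\in(\max(2/3,q/2),1)$. Take $n$ from Lemma 9, and put $\delta=(r-q/2)/2$.

**Proposition 10.** *For every $K$ there is $C$ such that $\mathbb E_\rho|\pi_t^Nf-\pi_tf|^q\le CN^{-q/2}$ whenever $\rho(|x|^n)\le K$ and $t\le2\ell$.*

*Proof.* We condition on all the observations $Y$ and truncate the standard martingale decomposition [2].

Put $g_j=g(\cdot,Y_j)$ and $Q_j(x,dx')=g_j(x)P(x,dx')/\eta_j(g_j)$, so that $\eta_jQ_j=\eta_{j+1}$. For bounded $\phi$, set
$$H_{j,k}\phi=Q_j\cdots Q_{k-1}(g_k\phi)/\eta_k(g_k).$$
Bayes' formula gives
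$$\eta_j(H_{j,k}\phi)=\pi_k\phi,\qquad H_{j,k}1=h_{j,k},\qquad H_{j,t}f=h_{j,t}f_{j,t}.$$

Let $\eta_j^N$ be the unweighted empirical measure of the particles at time $j$. Given the past, these particles are i.i.d. with law $\rho_j=\pi_{j-1}^NP$, where $\rho_0=\rho$. Put $R_j=\prod_{i<j}\eta_i^N(g_i)/\eta_i(g_i)$. Then $R_{j+1}\rho_{j+1}=R_j\eta_j^NQ_j$. By induction, $\mathbb E_\rho[R_j\rho_j\mid Y]=\eta_j$. Telescoping gives
$$R_{k+1}\pi_k^N\phi-\pi_k\phi=\sum_{j=0}^kR_j(\eta_j^N-\rho_j)(H_{j,k}\phi). \tag{12}$$

Let $M_k(\phi)$ be the right side of (12) with $R_j$ replaced by $R_j1_{\{R_j\le2\}}$. Its summands are martingale differences, and $R_j^21_{\{R_j\le2\}}\le2R_j$. Hence
$$\mathbb E_\rho[M_k(\phi)^2\mid Y]\le\frac2N\sum_{j=0}^k\eta_j\big((H_{j,k}\phi)^2\big). \tag{13}$$

Let $G$ be the event that $|M_k(1)|\le1/2$ for all $k\le t$. On $G$, induction using (12) gives $R_{k+1}=1+M_k(1)\in[1/2,3/2]$ for all $k\le t$. The truncation is then inactive, so
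$$|\pi_t^Nf-\pi_tf|\le2\,|M_t(f-\pi_tf)|\quad\text{on }G. \tag{14}$$
Chebyshev's inequality, (13) and Lemma 9 give
$$\mathbb P_\rho(G^c)\le\mathbb E_\rho\min\Big(1,\frac8N\sum_{j\le k\le t}J_{j,k}\Big)\le\Big(\frac8N\Big)^r\sum_{j\le k\le t}\mathbb E_\rho J_{j,k}^r\le C\ell^2N^{-r}\le C'N^{-q/2}.$$

It remains to estimate (14). Put $D_j=f_{j,t}-\pi_tf$ and $\Delta_j=\eta_j(h_{j,t}|D_j|)$. Since $|D_j|\le2$, Cauchy–Schwarz gives
$$\eta_j(h_{j,t}^2D_j^2)\le J_{j,t}\,\eta_j(h_{j,t}D_j^4)^{1/2}\le J_{j,t}(8\Delta_j)^{1/2}.$$
By (13), Jensen's inequality and subadditivity of $x^{q/2}$,
$$\mathbb E_\rho|M_t(f-\pi_tf)|^q\le CN^{-q/2}\sum_{j\le t}\mathbb E_\rho\big[J_{j,t}^{q/2}\Delta_j^{q/4}\big].$$
We have $0\le\Delta_j\le2$, and $\mathbb E_\rho\Delta_j\le Ce^{-c(t-j)}$ by Lemma 8. So every positive moment of $\Delta_j$ decays exponentially in $t-j$. Since $q/2<r$, Hölder's inequality and Lemma 9 bound the sum uniformly in $t$. ∎

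### 4.4 Completion of the proof

Part (a) is Proposition 10 with $\rho=\mu$.

For (c), times $t<2\ell$ are covered by (a). Otherwise the reported filter started at a time $s$ with $\ell\le t-s<2\ell$. The laws $\mu P^s$ have uniformly bounded moments, so Proposition 10 bounds the distance from the estimate to $\mathbb E[f(X_t)\mid Y_{s:t}]$. By Lemma 8, both this quantity and $\pi_tf$ are within $Ce^{-c\ell}$ of $f_{s,t}(X_s)$ in $L^q$. This proves (c).

For (b), let $I$ be the set of integers in $[t-2\ell,t-\ell)$, and let $D$ be the ball used in Lemma 8. Let $S$ be the first $s\in I$ such that
$$\pi_s^N(|x|^n)\le K,\qquad X_s\in D,\qquad X_{s+1}\in D,$$
with $S=\infty$ if there is none. By Lemma 7, outside an event of probability $Ce^{-c\ell}$, fewer than half of the times in $I$ violate either of the last two conditions. Thus
$$\mathbb P(S=\infty)\le\mathbb P(\mathcal L_{t,K})+Ce^{-c\ell}. \tag{15}$$

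For $s\in I$, put $E_s=\{S\ge s,\ \pi_s^N(|x|^n)\le K,\ X_s\in D\}\in\mathcal F_s$. Then $\{S=s\}=E_s\cap\{X_{s+1}\in D\}$. By (A1), $\mathbb P(S=s)\ge c\,\mathbb P(E_s)$, and so $\sum_{s\in I}\mathbb P(E_s)\le1/c$.

On $E_s$, the measure $\rho=\pi_s^NP$ has $n$th moment at most $K+b_n$. Also, $\pi_s^N$ gives mass at least $1/2$ to the ball of radius $(2K)^{1/n}$, so the density of $\rho$ is bounded below on $D$. Hence
$$1_D(x)\,P(X_s,dx)\le C_K\,\rho(dx).$$
Given $\mathcal F_s$, the particles at time $s+1$ are i.i.d. with law $\rho$ and independent of $X_{s+1}$. So the conditional law of the whole system from time $s+1$ on, restricted to $\{X_{s+1}\in D\}$, is dominated by $C_K\mathbb P_\rho$, after a shift of time.

Since $\ell\le t-s-1\le2\ell$, Proposition 10 and Lemma 8 give
$$\mathbb E\big[|\pi_t^Nf-f_{s+1,t}(X_{s+1})|^q;\ S=s\big]\le C_K\,\mathbb P(E_s)\,\big(N^{-q/2}+e^{-c\ell}\big).$$
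Lemma 8 for the original model gives
$$\mathbb E|f_{s+1,t}(X_{s+1})-\pi_tf|^q\le Ce^{-c\ell}.$$
Sum these bounds over $s\in I$, and note that $\ell e^{-c\ell}\le CN^{-q/2}$. On $\{S=\infty\}$, use (15) and $|\pi_t^Nf-\pi_tf|^q\le4$. This proves (b). ∎

## 5. Proof of Theorem 4

In case 3 we replace the observation by $\log Y_t^2=X_t+\log\varepsilon_t^2$, and still call it $Y_t$. This changes neither the filter nor the algorithm. Assumptions (A1)–(A2) then hold in all three cases.

By Theorem 3(b) and Lemma 7, it suffices to find an adapted process $W_t\ge0$ such that, with constants independent of $N$:

- $\mathbb EW_0$ is bounded;
- $W_t$ satisfies the drift inequality of Lemma 7;
- a bound on $W_t$ implies a bound on $\pi_t^N(|x|^n)$.

Indeed, $\sup_t\mathbb EW_t$ is then bounded, and $\mathbb P(\mathcal L_{t,K})\le Ce^{-c\ell}$ for large $K$.

**Case 2.** Put $\Lambda(y)=\sup_xg(x,y)/\inf_xg(x,y)$. In the Gaussian case $\Lambda(y)\le e^{C(1+|y|)}$, and in the finite case $\Lambda$ is bounded. Thus $\kappa=\sup_x\mathbb E[\Lambda(Y_0)\mid X_0=x]$ is finite.

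For $k\ge n$, let $W_t=\pi_t^N(|x|^k)$. Then $W_t\le\Lambda(Y_t)\,\eta_t^N(|x|^k)$, and the two factors are independent given $\mathcal F_{t-1}$. Therefore $\mathbb EW_0\le\kappa\mu(|x|^k)$ and
$$\mathbb E[W_t\mid\mathcal F_{t-1}]\le\kappa\big(\tfrac{1+a}2\big)^kW_{t-1}+C_k .$$
A large $k$ gives the drift inequality.

**Cases 1 and 3.** We find functions $U(x,y)\ge0$ and $V(x)\ge c|x|$, and constants with $\kappa\beta<1$, such that $g(x,y)$ is a decreasing function of $U(x,y)$ and
$$V(x)\le\kappa U(x,y)+Ce^{C|y|},\qquad U(F(x)+w,y)\le\beta V(x)+Ce^{C(|y|+|w|)}. \tag{16}$$

In case 1, take $U=|x-y|$, $V=|x|$, $\kappa=1$ and $\beta=a$.

In case 3, we have $g=(2\pi)^{-1/2}e^{-U/2}$ with $U=e^{y-x}+x-y$. Choose $\beta\in(a,1)$ and $\kappa\in(1,1/\beta)$, and let $V(x)=x_++e^{-\beta x}$. Since $U\ge\max(x-y,\ e^{y-x}/2)$,
$$V(x)\le U+|y|+(2e^{-y}U)^\beta .$$
Also,
$$U(ax+w,y)\le ax_++|y|+|w|+e^{|y|+|w|}\big(e^{-\beta x}\big)^{a/\beta}.$$
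The exponents $\beta$ and $a/\beta$ are less than one, so Young's inequality gives (16).

In both cases, Chebyshev's association inequality gives
$$\pi_t^N\big(U(\cdot,Y_t)^n\big)\le\eta_t^N\big(U(\cdot,Y_t)^n\big).$$
This use of monotonicity follows [15, 1]. Put $v_t=\pi_t^N(V^n)^{1/n}$. By (16) and the inequalities of Minkowski and Jensen,
$$\mathbb E[v_t\mid\mathcal F_{t-1},Y_t]\le\kappa\,\big[\pi_{t-1}^NP\big(U(\cdot,Y_t)^n\big)\big]^{1/n}+Ce^{C|Y_t|}\le\kappa\beta\,v_{t-1}+C'e^{C|Y_t|}.$$
The noise $Y_t-X_t$ has a finite exponential moment. So for small $\theta>0$,
$$\mathbb E[v_t^\theta\mid\mathcal F_{t-1}]\le(\kappa\beta)^\theta v_{t-1}^\theta+C''e^{|X_{t-1}|}.$$
The same estimate with $\mu$ in place of $\pi^N_{t-1}P$ bounds $\mathbb Ev_0^\theta$.

Finally, $\mathbb E[e^{|X_t|}\mid\mathcal F_{t-1}]\le\frac12e^{|X_{t-1}|}+C$, because $a<1$. Hence $W_t=v_t^\theta+4C''e^{|X_t|}$ has all three required properties. ∎
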